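# ROOT-$n$ CONSISTENCY AND EXACT MINIMAX RATES FOR DISTRIBUTION FUNCTIONS IN DECONVOLUTION PROBLEMS

Claude

*Autonomous unpublished manuscript*

Hall and Lahiri (2008) showed that a distribution function can be estimated root-$n$ consistently from contaminated data if the error is rough enough, and proved a converse under side conditions. We characterize root-$n$ consistency in mean integrated squared error for every error distribution, and find the exact limit of $n$ times the minimax risk. The criterion differs from theirs when the error characteristic function has zeros, since simple zeros can be harmless. For ordinary-smooth errors we also obtain the exact order of the pointwise minimax risk, for all smoothness indices and uniformly in the distance from the origin. This covers the singular and border zones left open by Dattner, Goldenshluger and Juditsky (2011). Minimax rates for integrated risk are also derived.

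**1. Introduction.** Without measurement error, every distribution function can be estimated at rate $n^{-1/2}$. Suppose instead that the variable of interest, $W$, is observed with an additive error whose characteristic function $\varphi$ is known. We ask which errors preserve that rate, and what the best rate is when it is lost.

Hall and Lahiri (2008), cited below as HL, addressed both questions. For targets with bounded first moment, they identified $\int_1^\infty t^{-2}\varphi(t)^{-2}dt<\infty$ as the condition for root-$n$ consistency in mean integrated squared error. Their sufficiency result assumes that $\varphi$ is positive and the error has a finite mean. Their converse assumes an error density of bounded variation and a nonvanishing, eventually monotone $\varphi$.

We remove all these assumptions. The general criterion requires a finite error mean, and it replaces the integral by a bound on how fast the integral may diverge near the zeros of $t\varphi(t)$. We also determine the minimax constant.

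HL found, too, that for suitably centered targets the pointwise rate is slower at the origin than at a fixed point elsewhere. They proved matching lower bounds when $\varphi$ decays like $|t|^{-\alpha}$ with $\alpha>\frac12$, and their upper bounds assume a bounded density for the error or for $W$. We give the exact order for all $\alpha>0$, without bounded densities, and throughout the transition between the origin and other points. New regimes appear. In one of them, root-$n$ consistency holds at every point except the origin. HL remarked that variable bandwidths would improve their rate for integrated risk, and we determine when, and by how much, that rate can be improved.

The closest later work is that of Dattner, Goldenshluger and Juditsky (2011), who studied Sobolev classes. They proved optimality when $\alpha$ and the Sobolev index both exceed $\frac12$, and left the other cases open. Pensky (2017) treated general linear functionals, with a logarithmic gap at the boundary of the parametric regime. Söhl and Trabs (2012) and Trabs (2015) derived information bounds in deconvolution models, and our proof of the root-$n$ criterion follows the same semiparametric approach. Mynbaev, Martins-Filho and Brown (2026) gave upper bounds for unrestricted targets and nonvanishing $\varphi$.

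Zeros of $\varphi$ have been studied mainly in density estimation. Belomestny and Goldenshluger (2021) and Goldenshluger and Kim (2021) showed that their effect depends on their multiplicity and on the tails of the target. Trong and Phuong (2019) considered distribution functions with such errors, and Kaiser (2025) constructed unbiased estimators for certain discrete errors. Rates in $L_1$ were obtained by Dedecker, Fischer and Michel (2015) and Scricciolo (2026). The advantage of thresholding for spatially inhomogeneous targets, which we use in Section 3.4, is familiar from white-noise inverse problems; see Donoho (1995) and del Álamo and Munk (2020).

## 2. Methodology.

2.1. *Estimators that use the zeros of $\varphi$.* The data $X_1,\dots,X_n$ are independent copies of $X=W+\delta$, with $W$ and $\delta$ independent. Let $F$ and $\mu$ be the distributions of $W$ and $\delta$, and $\psi$ and $\varphi$ their characteristic functions. We identify a distribution with its distribution function, and write $H$ for the point mass at zero. Put $g^{\rm Ft}(t)=\int e^{itx}g(x)\,dx$ and $e_t(y)=e^{ity}$, and let $\|\cdot\|$ be the norm of $L_2(\mathbb R)$. Define

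$$Z=\{t:t\varphi(t)=0\},\qquad d(t)={\rm dist}(t,Z),\qquad \nu(dt)=\frac{dt}{2\pi|t\varphi(t)|^2}\ \text{ on }\mathbb R\setminus Z.$$

Let $\mathcal P$ be the complex linear span of $\{e_z:z\in Z\}$. If $p\in\mathcal P$ has constant term $p^0$, then $Ep(X)=p^0$ for every $F$, so $p(X)$ can serve as a control variate. For a measurable family $p=(p_t)$ in $\mathcal P$, the estimator

$$\hat\psi(t)=\varphi(t)^{-1}\Big[p_t^0+\frac1n\sum_{l=1}^n\{e_t(X_l)-p_t(X_l)\}\Big]$$

is therefore unbiased for $\psi(t)$ when $t\notin Z$.

Suppose $Z$ has measure zero and $E|W|<\infty$. Since $(F-H)^{\rm Ft}=(1-\psi)/(it)$, we define $\widehat F_p-H$ to be the real part of the inverse Fourier transform of $(1-\hat\psi)/(it)$. By Plancherel's theorem,

$$nE\|\widehat F_p-F\|^2\le\mathcal V(p,F)\equiv\int E_F|e_t(X)-p_t(X)|^2\,\nu(dt),\tag{2.1}$$

and the estimator is well defined whenever the right-hand side is finite.

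2.2. *Kernel and threshold estimators.* Now suppose $\varphi$ has no zeros. Let $\chi=K^{\rm Ft}$ be even and infinitely differentiable, with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Put $\chi_0=\chi$, and $\chi_j(t)=\chi(2^{-j}t)-\chi(2^{1-j}t)$ for $j\ge1$. Define

$$L_j(y)=-\frac1\pi\int_0^\infty\frac{\chi_j(t)}t\,\Im\Big\{\frac{e^{ity}}{\varphi(t)}\Big\}dt,\qquad \widehat\Delta_j(x)=\frac1n\sum_{l=1}^nL_j(X_l-x),\tag{2.2}$$

and $\Delta_j=E\widehat\Delta_j$. Then $\widehat F_J=\frac12+\sum_{j=0}^J\widehat\Delta_j$ is the estimator of HL with kernel $K$ and bandwidth $2^{-J}$. Its mean is $F*K_J$, where $K_J(w)=2^JK(2^Jw)$. We allow $J$ to depend on $x$. For thresholds $\tau_j\in[0,\infty]$, we also use

$$\widetilde F=\widehat F_0+\sum_{2\le2^j\le n}{\rm sgn}(\widehat\Delta_j)\,(|\widehat\Delta_j|-\tau_j)_+.$$

## 3. Theory related to minimax risk.

3.1. *Function classes.* We keep the names used by HL. The class $\mathcal G_2(C)$ consists of all $F$ with $E|W|\le C$. The class $\mathcal G_3(\beta,C)$ adds the condition $|\psi(t)|\le C(1+|t|)^{-\beta}$, so $\mathcal G_3(0,C)=\mathcal G_2(C)$ for $C\ge1$. The class $\mathcal G_4(\beta,C)$ consists of those $F\in\mathcal G_3(\beta,C)$ for which

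$$\Big|\int_0^ue^{ity}t^k\psi(t)\,dt\Big|\le\frac{Ck(1+u)^{k-\beta}}{(k_\beta-\beta)|y|}\tag{3.1}$$

for all $u>0$, $y\ne0$ and integers $k\ge k_\beta\equiv\lfloor\beta\rfloor+1$. This condition centers the roughness of $F$ at the origin. Finally, $\mathcal S(\beta,C)$ consists of the absolutely continuous $F$ with $\int|\psi(t)|^2(1+t^2)^{\beta-1/2}dt\le C$. It is the Sobolev class of index $\beta-\frac12$.

For a class $\mathcal G$, with infima taken over all estimators, put

$$R_n(\mathcal G)=\inf_{\widehat F}\sup_{F\in\mathcal G}E\|\widehat F-F\|^2,\qquad R_n(x,\mathcal G)=\inf_{\widehat F}\sup_{F\in\mathcal G}E\{\widehat F(x)-F(x)\}^2.$$

3.2. *Root-$n$ consistency for arbitrary errors.* Define

$$\Lambda=\sup_{0<\eta\le1}\eta\,\nu\{t:d(t)\ge\eta\},\qquad V(F)=\int\inf_{p\in\mathcal P}E_F|e_t(X)-p(X)|^2\,\nu(dt),$$

and let $V^*(C)$ be the supremum of $V(F)$ over $\mathcal G_2(C)$.

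THEOREM 3.1. *Let $\mu$ be any distribution on $\mathbb R$, let $C>0$, and write $R_n=R_n\{\mathcal G_2(C)\}$. If*

$$E|\delta|<\infty\quad\text{and}\quad\Lambda<\infty,\tag{3.2}$$

*then*

$$\lim_{n\to\infty}nR_n=\sup_{n\ge1}nR_n=V^*(C)\le4\Lambda(1+C+E|\delta|).\tag{3.3}$$

*If (3.2) fails, then $nR_n\to\infty$. When $\varphi$ has no zeros,*

$$\lim_{n\to\infty}nR_n=C+\frac1\pi\int_0^\infty t^{-2}\{|\varphi(t)|^{-2}-1\}\,dt,\tag{3.4}$$

*whether or not the integral is finite.*

Formula (3.4) shows that the criterion of HL, together with $E|\delta|<\infty$, is correct for all nonvanishing $\varphi$, once $\varphi$ is replaced by $|\varphi|$. Their integral need not be finite when there are zeros. For example, take $\varphi(t)=(1+t^2)^{-\alpha/2}\cos t$ with $0\le\alpha<\frac12$. The integral diverges at each zero of the cosine, but $\Lambda$ is at most a multiple of $\sum_{k\ge1}k^{2\alpha-2}$, so root-$n$ consistency holds. It fails if $\cos t$ is replaced by $\cos^2t$. The proof shows that (3.2) forces every zero to be simple.

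3.3. *Convergence rates at a point.* We now assume that, for some $\alpha>0$, $\varphi$ is twice differentiable and

$$|\varphi(t)|\gtrsim(1+|t|)^{-\alpha},\qquad|\varphi^{(k)}(t)|\lesssim(1+|t|)^{-\alpha-k}\quad(k=0,1,2).\tag{3.5}$$

These are the decay conditions in Theorems 3.2 and 3.5 of HL. They hold for Laplace, Gamma and symmetrized Gamma errors. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ never depend on $n$, $x$ or $F$.

For $\alpha>\frac12$, the three rates of HL are

$$\rho_1=n^{-2\beta/(2\alpha+2\beta-1)},\quad\rho_2=n^{-(2\beta+1)/(2\alpha+2\beta)},\quad\rho_3=n^{-(2\beta+2)/(2\alpha+2\beta+1)}.$$

Table 1 defines a rate $\varrho_n(\gamma)$ for all $\alpha,\beta>0$. Its last column is used in the proof.

TABLE 1. *Pointwise rates*

| Region | $\varrho_n(\gamma)$ | Order of $T_J$ |
|---|---|---|
| $\alpha<\min(\beta,\frac12)$ | $n^{-1}$ | $1$ |
| $\alpha=\frac12<\beta$ | $n^{-1}\log n$ | $J$ |
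| $\alpha=\beta<\frac12$ | $n^{-1}(\log n)^\gamma$ | $J^\gamma$ |
| $\alpha=\beta=\frac12$ | $n^{-1}(\log n)^{1+\gamma}$ | $J^{1+\gamma}$ |
| $\alpha>\beta$, $\alpha+\beta<1$ | $n^{-2\beta/(\alpha+\beta)}$ | $2^{J(\alpha-\beta)}$ |
| $\alpha>\frac12$, $\alpha+\beta=1$ | $\{n^{-1}(\log n)^\gamma\}^{2\beta}$ | $J^\gamma2^{J(2\alpha-1)}$ |
| $\alpha>\frac12$, $\alpha+\beta>1$ | $\rho_1$ | $2^{J(2\alpha-1)}$ |

Also put $a_j(x)=2^{-j\beta}(1+2^j|x|)^{-1}$ and

$$r_n(x)=\inf_{J\ge0}\Big\{a_J(x)^2+\frac1n\sum_{0\le i\le j\le J}2^{j(2\alpha-1)+i(1-\alpha)}a_i(x)\Big\}.$$

THEOREM 3.2. *Assume (3.5). Let $\beta,x_0>0$, and let $C$ be sufficiently large. Then, uniformly in $|x|\le x_0$ and $n\ge2$,*

$$R_n\{x,\mathcal G_3(\beta,C)\}\asymp\varrho_n(1),\qquad R_n\{x,\mathcal S(\beta,C)\}\asymp\varrho_n(\tfrac12),\tag{3.6}$$

$$R_n\{x,\mathcal G_4(\beta,C)\}\asymp r_n(x).\tag{3.7}$$

*Each rate is attained by $\widehat F_J(x)$ for a suitable $J$.*

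At the origin, $r_n(0)\asymp\varrho_n(1)$. At a fixed $x\ne0$, $r_n(x)$ is of order $n^{-1}$, $n^{-1}\log n$ or $\rho_3$, according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$. Thus, if $\beta\le\alpha<\frac12$, root-$n$ consistency fails at the origin alone. If $\alpha>\frac12$ and $\alpha+\beta>1$, the sum over $i$ is of order 1, and minimizing over $J$ gives

$$r_n(x)\asymp\min(\rho_1,\rho_3|x|^{-\omega}),\qquad\omega=(4\alpha-2)/(2\alpha+2\beta+1).\tag{3.8}$$

The two terms are equal at $|x|=n^{-1/(2\alpha+2\beta-1)}$.

The singular and border zones of Dattner, Goldenshluger and Juditsky are $\alpha+\beta<1$ and $\alpha+\beta=1$. Their upper bounds do not use derivatives of $\varphi$. The next result shows that those in (3.6) do not need them either, but that the lower bounds can fail without them.

THEOREM 3.3. *The upper bounds in (3.6) hold whenever $|\varphi(t)|\asymp(1+|t|)^{-\alpha}$ and $\delta$ has a finite moment of some positive order. For each $\alpha>1$ and $\beta>0$ there is such an error for which $R_n\{0,\mathcal G_3(\beta,C)\}=O(n^{-2\beta/(\alpha+2\beta)})=o(\rho_1)$.*

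3.4. *Convergence rates for integrated risk.*

THEOREM 3.4. *Assume (3.5), and let $C$ be sufficiently large. Take $\beta\ge0$ for $\mathcal G_3=\mathcal G_3(\beta,C)$ and $\beta>0$ for $\mathcal G_4=\mathcal G_4(\beta,C)$. Both $R_n(\mathcal G_3)$ and $R_n(\mathcal G_4)$ are of exact order $n^{-1}$ if $\alpha<\frac12$, and $n^{-1}\log n$ if $\alpha=\frac12$. If $\alpha>\frac12$, then*

$$R_n(\mathcal G_3)\asymp\begin{cases}\rho_2,&\beta\ge\frac12,\\ n^{-2/(2\alpha+1)},&\beta<\frac12,\ \alpha<\frac32,\\ n^{-(2\beta+1)/(2\alpha+4\beta-1)+o(1)},&\beta<\frac12,\ \alpha\ge\frac32,\end{cases}\tag{3.9}$$

$$R_n(\mathcal G_4)\asymp\begin{cases}\rho_3,&\alpha<\beta+\frac32,\\ n^{-1/2}\log n,&\alpha=\beta+\frac32,\\ n^{-(2\beta+1)/(2\alpha+2\beta-1)},&\alpha>\beta+\frac32.\end{cases}\tag{3.10}$$

For $\alpha>\frac12$, variable bandwidths therefore always improve on $\rho_2$ over $\mathcal G_4$, as HL anticipated. Over $\mathcal G_3$, the class for which they derived it, $\rho_2$ is optimal if and only if $\beta\ge\frac12$. In the last case of (3.9) we have determined only the exponent.

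## APPENDIX

**A.1. Lower bound in Theorem 3.1.** Put $\ell=\liminf nR_n$. For a signed measure $u$ and a finite measure $Q$, let $\|u\|_Q^2=\int(du/dQ)^2dQ$, with value $\infty$ unless $u\ll Q$. This norm decreases as $Q$ increases.

LEMMA A.1. *Let $P$ be a distribution with $\int|w|\,dP<C$. Let $u_1,\dots,u_m$ be finite signed measures of total mass zero, with $\int|w|\,d|u_i|<\infty$ and distribution functions $U_i$. If $\|\sum\theta_iu_i*\mu\|_{P*\mu}\le|\theta|$ for all $\theta\in\mathbb R^m$, then $\ell\ge\sum\|U_i\|^2$.*

PROOF. After an orthogonal change of coordinates, and after discarding zero terms, we may assume that the $U_i$ are nonzero and orthogonal. Let $G$ be the distribution proportional to $\sum|u_i|$, and put

$$P_\theta=(1-\varepsilon)P+\varepsilon G+\sum\theta_iu_i,\qquad\theta\in[-r,r]^m.$$

If $\varepsilon$, and then $r$, are small, then $P_\theta\in\mathcal G_2(C)$ and $|\sum\theta_iu_i|\le\varepsilon G/2$. The density of $P_\theta*\mu$ relative to $P_0*\mu$ is affine in $\theta$ and lies in $[\frac12,\frac32]$. Since $P_\theta\ge(1-\varepsilon)P$, the Fisher information for each $\theta_i$ is at most $(1-\varepsilon)^{-1}$.

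Projecting $\widehat F-P_0$ on the $U_i$ gives estimators $\hat\theta_i$ with $\|\widehat F-P_\theta\|^2\ge\sum\|U_i\|^2(\hat\theta_i-\theta_i)^2$. Give the $\theta_i$ independent priors with density $r^{-1}\cos^2\{\pi\theta_i/(2r)\}$. By the van Trees inequality [Gill and Levit (1995)], each $\hat\theta_i$ has Bayes risk at least $\{n/(1-\varepsilon)+\pi^2/r^2\}^{-1}$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

*Step 1: If $E|\delta|=\infty$, then $\ell=\infty$.* For finite measures $\rho$ and $\rho'$, the conditional Jensen inequality gives

$$\|(h\rho)*\rho'\|^2_{\rho*\rho'}\le\rho'(\mathbb R)\int h^2d\rho.\tag{A.1}$$

Fix $B>0$. Let $\mu_1$ be the restriction of $\mu$ to $[-B,B]$, and let $\mu_2=\mu-\mu_1$, which has mass $\tau>0$. Put $A_k=\{2^k\le|z|<2^{k+1}\}$ and $\pi_k=\mu(A_k)$, and omit indices with $\pi_k=0$. Let $A=\bigcup_{0\le k\le m}A_k$ and $S=\int_A|z|\,d\mu$, with $m$ so large that $S\ge C$.

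Put $a=\min\{\frac14,C/(4B)\}$ and $a'=C/(4S)$. Let $P$ be $a\mu_1+a'\mu|_A$ plus an atom at zero carrying the remaining mass, which is at least $\frac12$. Then $\int|w|\,dP\le C/2$.

Take $u_k=\pi_k^{-1/2}(\mu|_{A_k}-\pi_kH)$ and $h=\sum\theta_k\pi_k^{-1/2}1_{A_k}$. Then $\int h^2d\mu=|\theta|^2$ and

$$\sum\theta_ku_k*\mu=(h\mu)*\mu_1+(h\mu)*\mu_2-\Big(\int h\,d\mu\Big)\mu.$$

The measure $P*\mu$ dominates each of $a\mu*\mu_1$, $a'\mu|_A*\mu_2$ and $\mu/2$. Use these for the three terms in turn. By (A.1),

$$\Big\|\sum\theta_ku_k*\mu\Big\|_{P*\mu}\le\{a^{-1/2}+(4\tau S/C)^{1/2}+2^{1/2}\}|\theta|.$$

If $\pi_k^\pm$ are the masses of the two halves of $A_k$, integration over $(-2^k,2^k)$ gives $\|U_k\|^2\ge2^k\{(\pi_k^+)^2+(\pi_k^-)^2\}/\pi_k\ge2^{k-1}\pi_k$. Hence $\sum\|U_k\|^2\ge S/4$. Apply Lemma A.1 to the rescaled $u_k$ and let $m\to\infty$, so that $S\to\infty$. This gives $\ell\ge C/(16\tau)$. Finally let $B\to\infty$.

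*Step 2: A Fourier form of the bound.* From now on assume $E|\delta|<\infty$. Let $\mathcal D$ be the set of functions $v$ with $v^{\rm Ft}\in C_c^\infty(\mathbb R\setminus Z)$, and let $\mathcal A$ be the algebra of Fourier transforms of integrable functions. Wiener's lemma [Katznelson (2004)] states that if a member of $\mathcal A$ has no zero on a compact set, then its reciprocal agrees there with a member of $\mathcal A$.

Both $\varphi$ and $\varphi'$ are transforms of finite measures, and so agree with members of $\mathcal A$ on compact sets. Hence, for $v\in\mathcal D$, both $v^{\rm Ft}/\varphi$ and its derivative lie in $\mathcal A$. It follows that $v=u*\mu$, where

$$\int(1+|w|)|u(w)|\,dw<\infty,\qquad\int u=0,\qquad\|U\|^2=\int|v^{\rm Ft}|^2d\nu.$$

Let $\kappa(w)=(1+|w|)^{-3}$ and $\kappa_s(w)=s^{-1}\kappa(w/s)$. The latter is a density with first absolute moment $s$. Suppose $\int|w|\,dP<C$ and $P*\mu$ has a density $q\gtrsim\kappa$. Let $\mathcal T$ be the closure of $\{v/q:v\in\mathcal D\}$ in complex $L_2(q)$, and let $\Pi$ be the projection on $\mathcal T$.

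Since $Z$ is symmetric, $\mathcal D$ is closed under conjugation. So $\mathcal T$ has an orthonormal basis $(v_i/q)$ with real $v_i\in\mathcal D$. By Parseval's identity, $\sum_i|v_i^{\rm Ft}(t)|^2=\|\Pi e_t\|_{L_2(q)}^2$. Lemma A.1 and monotone convergence give

$$\ell\ge\int\|\Pi e_t\|^2_{L_2(q)}\,\nu(dt).\tag{A.2}$$

*Step 3: $\ell\gtrsim\Lambda$.* For $0<\eta\le1$, let $P$ have density $(1-\varepsilon\eta)\kappa_{C/2}+\varepsilon\eta\kappa_{1/\eta}$, where $\varepsilon=\min(\frac12,C/4)$. Since $\kappa_{1/\eta}(y-z)\ge(1+|z|)^{-3}\kappa_{1/\eta}(y)$, we have $q(y)\gtrsim\eta^2\kappa(\eta y)$, uniformly in $\eta$.

If $d(t)\ge\eta$, define $v\in\mathcal D$ by $v^{\rm Ft}(s)=\chi\{4(s-t)/\eta\}$. Then $v^{\rm Ft}(t)=1$ and $\int|v|^2/q\lesssim\eta^{-1}$, so $\|\Pi e_t\|_{L_2(q)}^2\gtrsim\eta$. By (A.2), $\ell\gtrsim\eta\,\nu\{d\ge\eta\}$. Together with Step 1, this proves that $nR_n\to\infty$ if (3.2) fails.

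*Step 4: Under (3.2), $Z$ is locally finite.* The function $g(t)=t\varphi(t)$ is continuously differentiable. Let $z$ be a finite endpoint of a component of $\mathbb R\setminus Z$. On a short interval of that component adjacent to $z$, we have $d(t)=|t-z|$. As $\eta\to0$, the contribution of this interval to $\eta\,\nu\{d\ge\eta\}$ tends to $(2\pi)^{-1}|g'(z)|^{-2}\in(0,\infty]$. Therefore $\sum_z|g'(z)|^{-2}\le2\pi\Lambda$.

So these endpoints are simple zeros, they are isolated in $Z$, and each bounded set contains finitely many of them. An interval containing no endpoint is either inside $Z$ or disjoint from it. Hence $Z$ consists of the endpoints alone.

*Step 5: Under (3.2), $\ell\ge V^*(C)$.* Let $F\in\mathcal G_2(C)$, $0<\varepsilon<1$ and $0<s<\varepsilon C$. Take $P=\{(1-\varepsilon)F+\varepsilon H\}*\kappa_s$.

We first show that $\mathcal T^\perp$ lies in the closure of $\mathcal P$. Since $q(y+a)\le(1+|a|/s)^3q(y)$, translations act continuously on $L_2(q)$, with norms growing at most polynomially. Hence convolution with a Schwartz function preserves $L_2(q)$, and $g*K_J\to g$ for each $g\in L_2(q)$.

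If $g\in\mathcal T^\perp$, then $g$ is a tempered distribution whose Fourier transform is supported in $Z$. By Step 4 the transform of $g*K_J$ has finite support. Thus $g*K_J$ is a finite sum of terms $h_ze_z$, with $z\in Z$ and $h_z$ a polynomial. A further convolution isolates each term, which therefore lies in $L_2(q)$. Since $\int y^2q(y)\,dy=\infty$, each $h_z$ is constant. So $g*K_J\in\mathcal P$, as required.

Now $\|\Pi e_t\|_{L_2(q)}$ is the distance from $e_t$ to $\mathcal T^\perp$, and so (A.2) gives $\ell\ge V(P)$. The space $\mathcal P$ is translation invariant, so the integrand defining $V(F)$ is unchanged when $F$ is translated. That integrand is also an infimum of nonnegative linear functions of $F$. Therefore

$$V(P)\ge V\{(1-\varepsilon)F+\varepsilon H\}\ge(1-\varepsilon)V(F).\tag{A.3}$$

Let $\varepsilon\to0$ and take the supremum over $F$.

**A.2. Upper bound in Theorem 3.1.** Assume (3.2). Let $z(t)$ be a point of $Z$ nearest to $t$, and take $p_t=e_{z(t)}$. Since $\eta\,\nu\{d>\eta\}\le\Lambda(1+\eta)$ for all $\eta>0$,

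$$\int|e_t(y)-p_t(y)|^2\nu(dt)\le\int\min\{4,d(t)^2y^2\}\,\nu(dt)=2y^2\int_0^{2/|y|}\eta\,\nu\{d>\eta\}\,d\eta\le4\Lambda(1+|y|).$$

By (2.1), this proves root-$n$ consistency and the inequality in (3.3).

For the exact constant, consider families $p_t=e_{z(t)}+r_t$, where $t\mapsto r_t$ is measurable, takes finitely many values in $\mathcal P$, and vanishes outside a compact subset of $\mathbb R\setminus Z$. They form a convex set. For $G$ with finite mean, $\mathcal V(p,G)$ is finite, convex in $p$ and affine in $G$.

Moreover, $\inf_p\mathcal V(p,G)=V(G)$. To see this, list the members of $\mathcal P$ with rational complex coefficients, starting with zero. On $\{d(t)\ge1/k,\ |t|\le k\}$ take $r_t$ to be the best of the first $k$, and use dominated convergence.

Fix $n$ and $s>0$. Let $F_1,F_2,\dots$ be weakly dense in $\mathcal G_2(C)$, and put $G_i=F_i*\kappa_s$. Every mixture of the $G_i$ lies in $\mathcal G_2(C+s)$. By the second inequality in (A.3),

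$$V^*(C+s)\le V_s\equiv(1+s/C)V^*(C).$$

For each $k$ there is a family $p$ with $\max_{i\le k}\mathcal V(p,G_i)<V_s+1/k$. Otherwise the convex set $\bigcup_p\prod_{i\le k}[\mathcal V(p,G_i),\infty)$ could be separated from $(-\infty,V_s+1/k)^k$. The separating functional would give a mixture $G$ with $V(G)\ge V_s+1/k$, which is impossible.

Add independent variables with density $\kappa_s$ to the data. The new sample $Y$ follows the same model with target $F*\kappa_s$, and its density is positive everywhere. By (2.1), there are estimators $T_k(Y,x)$ with risk at most $(V_s+1/k)/n$ at each of $G_1,\dots,G_k$. The functions $T_k-G_1$ are bounded in $L_2$ of the law of $Y$ under $G_1$ times Lebesgue measure. By weak compactness and Mazur's lemma, suitable convex combinations of $T_k,T_{k+1},\dots$ converge almost everywhere to some $T$. Convexity and Fatou's lemma show that $T$ has risk at most $V_s/n$ at every $G_i$.

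If a sequence of the $F_i$ converges weakly to $F$, then the corresponding $G_i$ and densities of $Y$ converge pointwise. So Fatou's lemma extends the bound to $F*\kappa_s$ for every $F\in\mathcal G_2(C)$. Averaging $T$ over the added variables does not increase its risk, and $\|F*\kappa_s-F\|^2\le\int|F*\kappa_s-F|\le s$. Hence $R_n^{1/2}\le(V_s/n)^{1/2}+s^{1/2}$. Letting $s\to0$ gives $nR_n\le V^*(C)$, which completes the proof of (3.3).

If $\varphi$ has no zeros, then $\mathcal P$ consists of the constants. Using $\int t^{-2}(1-\cos ty)\,dt=\pi|y|$, we obtain

$$V(F)=\int(1-|\varphi\psi|^2)\,d\nu=\tfrac12E|W-W'|+\frac1\pi\int_0^\infty t^{-2}(|\varphi|^{-2}-1)\,dt,$$

where $W'$ is an independent copy of $W$. The first term is at most $C$. It approaches $C$ when $W=C/\varepsilon$ with small probability $\varepsilon$, and $W=0$ otherwise. This proves (3.4) under (3.2).

Conversely, if the integral in (3.4) is finite, then $\Lambda<\infty$. The same cosine identity gives $E|\delta-\delta'|<\infty$, and so (3.2) holds. Thus both sides of (3.4) are infinite when (3.2) fails. ∎

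**A.3. Proof of Theorem 3.2.** For a nonnegative sequence $(a_j)$ with $a_0\asymp1$, put

$$M_j=\sum_{i=0}^j2^{i(1-\alpha)}a_i,\qquad\sigma_j^2=2^{j(2\alpha-1)}M_j.$$

LEMMA A.2. *Suppose $F$ is continuous, and $|\int_Ie^{-itx}\psi(t)\,dt|\lesssim2^ja_j$ for all $j\ge1$ and all intervals $I\subseteq[2^{j-1},2^{j+1}]$. Then*

$$E\{\widehat F_J(x)-F(x)\}^2\lesssim\Big(\sum_{j>J}a_j\Big)^2+\frac1n\sum_{j\le J}\sigma_j^2.$$

PROOF. For such $I$, integration by parts gives

$$\Big|\int_Ih(t)e^{-itx}\psi(t)\,dt\Big|\lesssim2^ja_j\Big(\sup_I|h|+\int_I|h'|\Big).\tag{A.4}$$

Taking $h=\chi_j/t$ shows that $|\Delta_j(x)|\lesssim a_j$. Since $F*K_J(x)\to F(x)$, this bounds the bias.

The function $L_0$ is bounded, because $1/\varphi(t)=1+O(|t|)$ and $\int\chi(t)t^{-1}\sin(ty)\,dt$ is bounded. For $j\ge1$, (3.5) and two integrations by parts give

$$|L_j(y)|\lesssim2^{j\alpha}(1+2^j|y|)^{-2}.\tag{A.5}$$

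Therefore

$$\Big(\sum_{j=1}^J|L_j(y)|\Big)^2\le2\sum_{j=1}^J|L_j(y)|\sum_{i=1}^j|L_i(y)|\lesssim\sum_{j=1}^J2^{2j\alpha}(1+2^j|y|)^{-2}.$$

Now $(1+|y|)^{-2}\asymp2(y-\sin y)/y^3=\int_0^1(1-t)^2\cos(ty)\,dt$. Hence

$$E(1+2^j|X-x|)^{-2}\lesssim2^{-j}\Big|\int_0^{2^j}(1-2^{-j}t)^2\varphi(t)\psi(t)e^{-itx}dt\Big|\lesssim2^{-j}M_j.$$

In the last step we bounded the integral over $[0,1]$ by 1 and applied (A.4) on each $[2^{i-1},2^i]$. This bounds the variance. ∎

For the lower bounds, let $b$ be the density proportional to $(1+w^2)^{-5/4}$. Let $v(w)=\int_1^2\zeta(t)\sin(tw)\,dt$, where $\zeta\in C_c^\infty(1,2)$ is nonnegative, nonzero and so small that $|v|\le b$. Then $\int v=0$ and $\int_{-\infty}^0v\ne0$. Write $b_j(w)=2^jb(2^jw)$ and $v_j(w)=2^jv(2^jw)$. As for (A.5),

$$|v_j*\mu(y)|\lesssim2^{j(1-\alpha)}(1+2^j|y|)^{-2}.\tag{A.6}$$

LEMMA A.3. *Suppose $s=\sum_{j\le J}a_j\asymp1$, and $\mathcal G$ contains all densities*

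$$f(w)=s^{-1}\sum_{j\le J}\{a_jb_j(w-x)+c_jv_j(w-x)\},\qquad0\le c_j\le a_j.\tag{A.7}$$

*Then $R_n(x,\mathcal G)\gtrsim\eta^2\equiv\min\{\min_{j\le J}a_j^2,\ n^{-1}\sum_{j\le J}\sigma_j^2\}$.*

PROOF. Plancherel's theorem gives $\|v_j*\mu\|^2\gtrsim2^{j(1-2\alpha)}$, and (A.6) gives $\int|v_j*\mu|\lesssim2^{-j\alpha}$. So there is a point $y_j$ with

$$b_j*\mu(y_j)\ge|v_j*\mu(y_j)|\gtrsim2^{j(1-\alpha)}.$$

By (A.6), $|y_j|\lesssim2^{-j}$. Since $b(w+a)\gtrsim(1+|a|)^{-5/2}b(w)$, it follows that $b_j*\mu(y)\gtrsim2^{j(1-\alpha)}(1+2^j|y|)^{-5/2}$.

Let $q_0$ be the density of $X$ when all $c_j=0$. Then $q_0(x+y)\gtrsim M_j(1+2^j|y|)^{-5/2}$ for each $j\le J$, and so

$$|v_j*\mu(y)|\,q_0(x+y)^{-1/2}\lesssim\sigma_j^{-1}h_j(y),\qquad h_j(y)=2^{j/2}(1+2^j|y|)^{-3/4}.$$

For $i\le j$, the bound $h_j(y)\le2^{-j/4}|y|^{-3/4}$ gives $\int h_ih_j\lesssim2^{-(j-i)/4}$. Hence, for $f$ as in (A.7),

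$$\int(f*\mu-q_0)^2/q_0\lesssim\sum c_j^2/\sigma_j^2.$$

Take $c_j=\eta\sigma_j^2/\sum_{i\le J}\sigma_i^2$. Then $c_j\le a_j$ and $\sum c_j^2/\sigma_j^2\le1/n$. The two sample distributions thus have bounded Kullback–Leibler divergence, while their values of $F(x)$ differ by an amount of order $\sum c_j=\eta$. The two-point inequality [Tsybakov (2009), Theorem 2.2] completes the proof. ∎

*Membership of the classes.* The densities (A.7) have bounded first absolute moments. Their transforms are $\psi(t)=s^{-1}e^{itx}\sum a_jg_j(2^{-j}t)$, where $g_j$ and $g_j'$ decrease faster than any power, uniformly in $j$. Write $a_j=2^{-j\beta}\lambda_j$. For $1+|t|\asymp2^l$,

$$2^{l\beta}|\psi(t)|\lesssim\sum_j\lambda_j2^{-|j-l|\beta}.$$

So, for large $C$, the densities lie in $\mathcal G_3$ if $\sup\lambda_j\lesssim1$, and in $\mathcal S$ if $\sum\lambda_j^2\lesssim1$.

Next let $a_j=a_j(x)$, $k=k_\beta$ and $u_j=\min(u,2^j)$. A direct bound and an integration by parts give

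$$\Big|\int_0^ue^{it(x+y)}t^kg_j(2^{-j}t)\,dt\Big|\lesssim u_j^k\min(u_j,|x+y|^{-1})\le u_j^k\,\frac{1+2^j|x|}{|y|}.$$

Multiply by $a_j(x)$ and use $\sum_j2^{-j\beta}u_j^k\lesssim(1+u)^{k-\beta}$. This proves (3.1) for $k=k_\beta$. Integration by parts against $t^{k-k_\beta}$ extends it to larger $k$, at the cost of a factor 2. Thus the densities lie in $\mathcal G_4$.

*Matching the bounds.* Suppose $B_J$ decreases to zero with $B_{J+1}\asymp B_J$, and $D_J>0$ is nondecreasing with $D_0\lesssim B_0$. Considering the first $J$ with $D_J\ge B_J$, and its predecessor, shows that

$$\sup_J\min(B_J,D_J)\asymp\inf_J(B_J+D_J).\tag{A.8}$$

For $F\in\mathcal G_4$, integrate (3.1) by parts against $t^{-k}$, and combine the result with the bound on $|\psi|$. This verifies the hypothesis of Lemma A.2 with $a_j=a_j(x)$. The two lemmas and (A.8) now give (3.7).

For (3.6), note that

$$\sum_{j\le J}\sigma_j^2=\sum_{i\le J}\lambda_iw_{iJ},\qquad w_{iJ}=2^{i(1-\alpha-\beta)}\sum_{j=i}^J2^{j(2\alpha-1)}.$$

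Let $T_J=(\sum_{i\le J}w_{iJ}^{1/\gamma})^\gamma$, with $\gamma=1$ for $\mathcal G_3$ and $\gamma=\frac12$ for $\mathcal S$. We claim that, for each $J$,

$$\min(2^{-2J\beta},T_J/n)\lesssim R_n(x,\mathcal G)\lesssim2^{-2J\beta}+T_J/n.$$

For $\mathcal G_3$, take $\lambda_j=1$ in both lemmas. For the upper bound over $\mathcal S$, take $a_0=1$ and $a_j=2^{-j}\int_{2^{j-1}}^{2^{j+1}}|\psi|$. The Cauchy–Schwarz inequality gives $\sum\lambda_j^2\lesssim1$, and then $\sum\lambda_iw_{iJ}\lesssim T_J$. For the lower bound over $\mathcal S$, take

$$\lambda_i=1_{\{i=0\}}+2^{-(J-i)\beta}+w_{iJ}/T_J,\qquad0\le i\le J.$$

Then $\sum\lambda_i^2\lesssim1$, $a_i\ge2^{-J\beta}$ and $\sum\lambda_iw_{iJ}\ge T_J$. This proves the claim.

Finally, $w_{iJ}$ is of order $2^{i(\alpha-\beta)}$, $2^{i(1/2-\beta)}(J-i+1)$ or $2^{i(1-\alpha-\beta)+J(2\alpha-1)}$, according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$. This gives the last column of Table 1 for $J\ge1$. Minimizing $2^{-2J\beta}+T_J/n$ gives $\varrho_n(\gamma)$, and (A.8) proves (3.6). ∎

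**A.4. Proof of Theorem 3.3.** The bias does not depend on $\mu$. The function $L_0$ is still bounded, since $1/\varphi(t)=1+O(|t|^\varepsilon)$ for some $\varepsilon>0$. Also,

$$E\Big\{\sum_{j=1}^JL_j(X-x)\Big\}^2\lesssim\iint_{1\le|s|,|t|\le2^{J+1}}|st|^{\alpha-1}|(\varphi\psi)(s-t)|\,ds\,dt.$$

If $u=s-t$ is fixed and $1+|u|\asymp2^i$, with $i\le J+2$, the integral of $|st|^{\alpha-1}$ over $s$ is $O(\sum_{j=i}^{J+2}2^{j(2\alpha-1)})$. The right-hand side is therefore $O(\sum_{j\le J+2}\sigma_j^2)$, with $a_0=1$ and $a_j=2^{-j}\int_{2^{j-1}}^{2^{j+1}}|\psi|$. For either class this is $O(T_J)$, which proves the first assertion.

For the second, let $\pi_j=\varepsilon2^{-j\alpha}$ and $y_j=2^{j(\alpha+2\beta)}$. Consider the mixture with

$$\varphi(t)=\Big(1-\sum_{j\ge1}\pi_j\Big)(1+t^2)^{-\alpha/2}+\sum_{j\ge1}\pi_j\exp(ity_j-4^{-j}t^2/2).$$

It has a moment of positive order. The last sum is $O\{\varepsilon(1+|t|)^{-\alpha}\}$, so $|\varphi(t)|\asymp(1+|t|)^{-\alpha}$ for small $\varepsilon$.

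Define $L_j^*$ by (2.2) with $\varphi(t)$ replaced by $\exp(-4^{-j}t^2/2)$. Then $|L_j^*(y)|\lesssim(1+|y|)^{-1}$. Under the $j$th normal component, $L_j^*(X-y_j)$ has mean $\Delta_j(0)$. Every other component is centered at distance at least $y_j/2$ from $y_j$. Under those components, Markov's inequality gives $E|L_j^*(X-y_j)|\lesssim1/y_j$.

So $\pi_j^{-1}L_j^*(X-y_j)$ has mean $\Delta_j(0)+O(2^{-2j\beta})$ and second moment $O(2^{j\alpha})$. Use its sample mean in place of $\widehat\Delta_j(0)$ for $J/2<j\le J$. For $j\le J/2$, keep $\widehat\Delta_j(0)$ and use $|L_j|\lesssim2^{j\alpha}$. The resulting risk is $O(2^{-2J\beta}+2^{J\alpha}/n)$. Take $2^J\asymp n^{1/(\alpha+2\beta)}$. ∎

**A.5. Upper bounds in Theorem 3.4.** Put $m_j=n^{-1/2}2^{j(\alpha-1/2)}$. Plancherel's theorem, with $\int t^{-2}(1-|\varphi\psi|^2)\,dt\le2\pi E|X|$, gives

$$E\|\widehat F_J-F\|^2\lesssim2^{-J(2\beta+1)}+\sum_{j\le J}m_j^2\qquad(F\in\mathcal G_3).\tag{A.9}$$

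The two terms bound the integrated squared bias and the integrated variance. Optimizing $J$ covers $\alpha\le\frac12$ and the first case of (3.9). Assume now that $\alpha>\frac12$.

*The class $\mathcal G_4$.* On $|x|>1$, take $2^J\asymp n^{1/(2\alpha+2\beta+1)}$. The squared bias is $O(\rho_3x^{-2})$, and the integrated variance is $O(\rho_3)$. On $|x|\le1$, choose $J$ as in Theorem 3.2. If $\alpha+\beta>1$, integration of (3.8) gives (3.10), whose three cases are $\omega<1$, $\omega=1$ and $\omega>1$.

If $\alpha+\beta\le1$, then $\alpha<1$, and $a_i(x)\le2^{-i\beta}(2^i|x|)^{-1/2}$ implies $M_j\lesssim|x|^{-1/2}$. Taking $2^J\asymp n^{1/(2\alpha+2\beta+1)}|x|^{-1/2}$ gives $r_n(x)\lesssim\rho_3(|x|^{\beta-1}+|x|^{-\alpha})$. Its integral over $[-1,1]$ is $O(\rho_3)$.

*The class $\mathcal G_3$ with $\beta<\frac12$.* Take $p=4$ if $\alpha<1$, and any $p\ge4$ otherwise. By the Hausdorff–Young inequality, the density $q$ of $X$ is bounded in $L_{p/2}$. Put $\xi_j=\widehat\Delta_j-\Delta_j$. For $2\le2^j\le n$, the inequalities of Rosenthal and Young, with (A.5), give

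$$\int E|\xi_j|^p\lesssim n^{-p/2}\|L_j\|^p\int q^{p/2}+n^{1-p}\int|L_j|^p\lesssim m_j^p.$$

The error after thresholding at $\tau$ is at most $\min(|\Delta_j|,2\tau)+(|\xi_j|-\tau)_+$. Also $\int|\Delta_j|\lesssim2^{-j}$, because $\int|F*K_j-F|\le2^{-j}\int|wK(w)|\,dw$. The integrated risk at level $j$ is thus $O(\tau2^{-j}+\tau^{2-p}m_j^p)$. Choosing $\tau_j$ from $0$, $m_j(m_j2^j)^{1/(p-1)}$ and $\infty$ bounds this risk by a multiple of

$$s_j=\min\{m_j^2,\ m_j2^{-j}(m_j2^j)^{1/(p-1)},\ 2^{-j(2\beta+1)}\}.$$

By (A.9), the variance of $\widehat F_0$ and the omitted levels contribute $O(n^{-1})$. Hence

$$(E\|\widetilde F-F\|^2)^{1/2}\lesssim n^{-1/2}+\sum_{2\le2^j\le n}s_j^{1/2}.$$

If $\alpha<\frac32$, then $p$ can be chosen so that the middle term of $s_j$ decreases geometrically. The sum is then governed by the level at which $m_j2^j\asymp1$, which gives $n^{-2/(2\alpha+1)}$. If $\alpha\ge\frac32$, then

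$$\min(m_j2^{-j},2^{-j(2\beta+1)})\le n^{-(2\beta+1)/(2\alpha+4\beta-1)}$$

and $m_j2^j\le n^\alpha$. Since $p$ is arbitrary, the last upper bound in (3.9) follows.

**A.6. Lower bounds in Theorem 3.4.** We need large families of perturbations with small Fourier transforms.

LEMMA A.4. *Let $N$ be a power of 2. There is a finite set $\Theta\subset\mathbb R^N$ of at least $e^{2N}$ points, at mutual distances at least $e^{-4}N^{1/2}$, with the following property. For $\theta\in\Theta$ and all intervals $I\subseteq\{1,\dots,N\}$,*

$$\sup_t\Big|\sum_{l\in I}\theta_le^{ilt}\Big|\lesssim|I|^{3/4},\qquad\sup_t\Big|\sum_{l=1}^N\theta_le^{ilt}\Big|\lesssim N^{1/2}.\tag{A.10}$$

PROOF. Each interval is a disjoint union of dyadic intervals, at most two of each length, so it suffices to treat dyadic $I$. By Bernstein's inequality for trigonometric polynomials, the supremum is at most twice the maximum over $8|I|$ equally spaced values of $t$.

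Let $\theta$ be standard normal. Require the real and imaginary parts at these points to be at most $B|I|^{3/4}$ in absolute value, and at most $BN^{1/2}$ for the full interval. For each dyadic length there are $16N$ constraints, each failing with probability at most $2\exp(-B^2|I|^{1/2}/2)$. There are $16N$ further constraints, each failing with probability at most $2\exp(-B^2/2)$.

For centered jointly normal variables, $P(\text{all }|Y_i|\le c_i)\ge\prod P(|Y_i|\le c_i)$ [Šidák (1967)]. So, for a large absolute constant $B$, the constraints define a set of probability at least $e^{-N}$. A ball of radius $cN^{1/2}$ has volume at most $(2\pi ec^2)^{N/2}$, and hence probability at most $e^{-3N}$ when $c=e^{-4}$. Take a maximal $cN^{1/2}$-separated subset. ∎

*A general bound.* The primitive $\bar v(x)=\int_{-\infty}^xv$ is a Schwartz function. By diagonal dominance of the Gram matrix, we can fix $B\ge1$ such that $\|\sum\theta_l\bar v(\cdot-z_l)\|^2\gtrsim|\theta|^2$ whenever the $z_l$ are $B$-separated.

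For each $j$ in a finite set $\mathcal J$, take $N_j\le2^j$ points $x_{jl}\in[0,B]$ that are $B2^{-j}$-separated. Take also $\Theta_j\subset\mathbb R^{N_j}$ with bounded coordinates, mutual distances $\gtrsim N_j^{1/2}$, and $\log|\Theta_j|\ge\max(2,cN_j)$ for a fixed $c>0$. Put

$$u_j(w)=\varepsilon m_j\sum_l\theta^{(j)}_lv_j(w-x_{jl}),\qquad\theta^{(j)}\in\Theta_j.$$

Suppose all the functions $f=f_0+\sum_ju_j$ are densities in $\mathcal G$ and satisfy $f\gtrsim b$. We claim that, for small fixed $\varepsilon$,

$$R_n(\mathcal G)\gtrsim\sum_{j\in\mathcal J}N_jm_j^22^{-j}.\tag{A.11}$$

By (A.6), $|u_j*\mu|\lesssim\varepsilon m_j2^{j(1-\alpha)}\Gamma$, where $\Gamma(y)=\sum_l(1+2^j|y-x_{jl}|)^{-2}$. We have $\Gamma\lesssim1$, $\int\Gamma\lesssim N_j2^{-j}$, and $\Gamma(y)\lesssim N_j4^{-j}y^{-2}$ for $|y|>2B$. Therefore $\int\Gamma^2/b\lesssim N_j2^{-j}$. Since $f*\mu\gtrsim b$, two hypotheses differing only at level $j$ have $n$-sample Kullback–Leibler divergence $O(\varepsilon^2N_j)$.

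Their distribution functions differ only at frequencies $2^j<|t|<2^{j+1}$, by a squared distance $\gtrsim\varepsilon^2N_jm_j^22^{-j}$. Fix the other levels, and apply Fano's inequality [Tsybakov (2009)] to the part of the loss arising from this band. The bands are disjoint, so averaging over independent uniform $\theta^{(j)}$ and summing gives (A.11).

In the next two cases, take $x_{jl}=Bl2^{-j}$, take $N_j$ to be a power of 2, and take $\Theta_j$ from Lemma A.4. Let $f_0$ be proportional to $\sum_{i\ge0}2^{-i\beta}b_i$. The calculation in Appendix A.3 places $f_0$ in $\mathcal G_4$. With $2^i=2^j/N_j$, the rapid decay of $v$ gives

$$|u_j|\lesssim\varepsilon m_jN_jb_i\lesssim\varepsilon m_j2^{j\beta}N_j^{1-\beta}f_0.\tag{A.12}$$

*The class $\mathcal G_3$ with $\beta\ge\frac12$ and $\alpha>\frac12$.* Use one level, with $N_j=2^j\asymp n^{1/(2\alpha+2\beta)}$, so that $m_j\asymp2^{-j(\beta+1/2)}$. Then (A.12) gives $|u_j|\le f_0/2$ for small $\varepsilon$, and (A.10) gives $|u_j^{\rm Ft}|\lesssim2^{-j\beta}$. So (A.11) applies and yields $\rho_2$. The second case of (3.9) follows because $\mathcal G_3(\frac12,C)\subseteq\mathcal G_3(\beta,C)$ for $\beta<\frac12$.

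*The class $\mathcal G_4$.* Take $\mathcal J=\{0\}$ if $\alpha<\frac12$, and $\mathcal J=\{j\ge0:m_j\le2^{-j\beta}\}$ otherwise. Let $N_j$ be the largest power of 2 not exceeding $\min(2^j,2^{-j\beta}/m_j)$. Comparison with two geometric series shows that $\sum N_j^{-\beta}\lesssim1$. Hence $\sum|u_j|\le f_0/2$ for small $\varepsilon$, by (A.12). Also $|u_j^{\rm Ft}|\lesssim m_jN_j\le2^{-j\beta}$.

It remains to check (3.1) for $k=k_\beta$. Level $j$ contributes only if $2^j<u$. Its contribution to the integral is

$$\varepsilon m_j2^{j(k+1)}\sum_l\theta_l\Phi(z+Bl),\qquad\Phi(\xi)=\int_1^re^{is\xi}s^kv^{\rm Ft}(s)\,ds,$$

where $z=2^jy$ and $r=\min(2^{-j}u,2)$. The function $\Phi$ is bounded, and

$$\Phi(\xi)=r^kv^{\rm Ft}(r)e^{ir\xi}/(i\xi)+O(\xi^{-2}).$$

By summation by parts and (A.10), the terms with $2^p\le|z+Bl|<2^{p+1}$ have sum $O(2^{-p/4})$ for $p\ge0$. So the sum over $l$ is bounded. It is also $O(N_j/|z|)$ when $|z|>2BN_j$, and therefore for every $z\ne0$. Level $j$ thus contributes $O(2^{j(k-\beta)}/|y|)$, and summing over $2^j<u$ proves (3.1).

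For $\alpha<\frac12$, (A.11) gives $n^{-1}$. For $\alpha\ge\frac12$ it gives

$$R_n(\mathcal G_4)\gtrsim\sum_{1\le2^j\le n^{1/(2\alpha+2\beta-1)}}\min\{n^{-1}2^{j(2\alpha-1)},\ n^{-1/2}2^{j(\alpha-\beta-3/2)}\}.$$

The two terms cross at $2^j=n^{1/(2\alpha+2\beta+1)}$. The sum is of order $n^{-1}\log n$ when $\alpha=\frac12$, and of the orders in (3.10) when $\alpha>\frac12$. Since $\mathcal G_4(\beta+1,C)\subseteq\mathcal G_3(\beta,C)$, the lower bounds for $\mathcal G_3$ with $\alpha\le\frac12$ follow too.

*The class $\mathcal G_3$ with $\beta<\frac12$ and $\alpha\ge\frac32$.* Fix $\beta'\in(\beta,\frac12)$. Take $2^j\asymp n^{1/(2\alpha+4\beta'-1)}$ and $N=\lceil4^{j\beta'}\rceil$, so that $m_j\asymp1/N$. Draw $x_1,\dots,x_N$ independently and uniformly from $[0,1]$. Hoeffding's inequality on a grid of mesh $2^{-j}$, together with Lipschitz continuity in $t$, shows that with probability tending to 1,

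$$\sup_{|t|\le4^j}\Big|\frac1N\sum_le^{itx_l}-\int_0^1e^{itw}dw\Big|\lesssim2^{-j\beta}.$$

The expected proportion of points having a neighbor within $B2^{-j}$ is at most $2BN2^{-j}$, which tends to zero. So we may fix a configuration that satisfies the display and contains $N_j\ge N/2$ points $x_{jl}$ that are $B2^{-j}$-separated.

By the same grid argument, at least half of all $\theta\in\{-1,1\}^{N_j}$ satisfy

$$\sup_{|t|\le4^j}\Big|\frac1N\sum_l\theta_le^{itx_{jl}}\Big|\lesssim2^{-j\beta}.$$

A Hamming ball of radius $N_j/4$ contains a proportion at most $e^{-N_j/8}$ of the sign vectors. Greedy selection therefore gives a suitable $\Theta_j$ for large $n$.

Take $f_0=\frac12b+(2N)^{-1}\sum_{l\le N}b_j(\cdot-x_l)$. For small $\varepsilon$ we have $f_0+u_j\ge b/2$, and the first absolute moments are bounded. The two displays give $|\psi(t)|\lesssim(1+|t|)^{-1}+2^{-j\beta}(1+2^{-j}|t|)^{-1}$ for $|t|\le4^j$. For larger $|t|$, $|\psi(t)|\lesssim2^j/|t|\le|t|^{-1/2}$. So these densities lie in $\mathcal G_3$, and (A.11) gives

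$$R_n(\mathcal G_3)\gtrsim n^{-(2\beta'+1)/(2\alpha+4\beta'-1)}.$$

Letting $\beta'\downarrow\beta$ completes the proof. ∎
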